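\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\title[The relative Liouville property via fixed points]
{The relative Liouville property via fixed points and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wendt and Yamashita proved that a locally compact second countable group $G$ has the Liouville property relative to a compact subgroup $K$ exactly when $G = KS$ with $S$ amenable, and they determined the Poisson and Furstenberg boundaries in that case.
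We give short, elementary proofs of their three theorems.
Liouville measures come from a geometric series and Baire's theorem.
The Poisson formula is proved directly on the Furstenberg boundary, without the existence theorem for Poisson boundaries or the theory of amenable actions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a locally compact second countable group and $K \leq G$ is a compact subgroup.
A probability measure $\mu$ on $G$ has the \emph{Liouville property relative to $K$} when the following is true.
\begin{quote}
The constants are the only bounded, left-$K$-invariant solutions of the equation $f(g) = \int_G f(gh) \dif\mu(h)$.
\end{quote}
We give simpler proofs of the three theorems of Wendt and Yamashita~\cite{WY26} on this property, under the same hypotheses.
The first concerns Gelfand pairs.

\begin{maintheorem}\label{thmA}
If the convolution algebra $C_c(K \backslash G / K)$ is commutative, then the Liouville property relative to $K$ holds for every admissible, bi-$K$-invariant probability measure on $G$.
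\end{maintheorem}

The case of trivial $K$ is due to Choquet and Deny~\cite{ChDe60}.
The main theorem of~\cite{WY26} determines all pairs $(G,K)$ that carry a Liouville measure.

\begin{maintheorem}\label{thmB}
The following hold for every pair $(G,K)$.
\begin{enumerate}
\item Suppose that $G = KS$, where $S$ is a closed amenable subgroup. Then some admissible probability measure on $G$ has the Liouville property relative to $K$.
\item Suppose that $\mu$ is admissible and has the Liouville property relative to $K$. Then there are a closed amenable subgroup $S$ with $G = KS$ and a quasi-invariant probability measure $\nu$ on $G/S$ such that $(G/S,\nu)$ is the Poisson boundary of $(G,\mu)$.
\end{enumerate}
\end{maintheorem}

For trivial $K$, part (1) is the theorem of Rosenblatt~\cite{Ros81} and Kaimanovich--Vershik~\cite{KaVe83}.
The proof in~\cite{WY26} starts from Reiter's property, builds $\mu$ by the induction of~\cite{KaVe83}, and estimates $\mu^{*n}$ word by word.
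We replace the induction and the estimates by the one-line identity~\eqref{eq:resolvent}.
It shows that a generic absolutely continuous measure works.

For part (2), the proof in~\cite{WY26} imports four results: the existence of the Poisson boundary, a topological model for it, Zimmer's theorem that the action on it is amenable~\cite{Zi78}, and the characterization of amenable transitive actions.
We use none of them.
We take $S$ to be a point stabilizer in the Furstenberg boundary, so that $S$ does not depend on $\mu$.
The boundary function of a harmonic function $f$ is then found as an $S$-fixed point in the closed convex hull of the right translates of $f$.
This is verified by a maximum principle, Lemma~\ref{lem:max}, which also gives Theorem~\ref{thmA} in a few lines.

In the setting of Theorem~\ref{thmB}, the two boundaries thus agree by construction.
The third theorem gives this agreement with no compact subgroup in the hypothesis.

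\begin{maintheorem}\label{thmC}
Let $S \leq G$ be closed, cocompact and amenable, and let $\nu$ be a quasi-invariant probability measure on $G/S$.
If $(G/S,\nu)$ is a Poisson boundary of $G$, then $G/S \cong \partial_F G$.
\end{maintheorem}

Apart from textbook measure theory and functional analysis, the only result we quote in these proofs is the existence of the Furstenberg boundary $\partial_F G$.

Several of the ideas come from earlier work.
Following a harmonic function along a maximizing sequence and then telescoping is the classical method of Choquet and Deny.
The use of the spaces $\{\psi - \psi * \mu\}$ and of a geometric series, as in Cohen's factorization theorem, is inspired by Willis~\cite{Wi90}.
Category arguments for random walks appear in~\cite{Ba92} and~\cite{Al25}.
Obtaining $G = KS$ from the transitivity of $K$ on $\partial_F G$ is Monod's strategy for Gelfand pairs~\cite{Mo20}.
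He also proves there, using invariant means and crediting Zucker, that the stabilizer is amenable.
Finding boundary values as fixed points is Furstenberg's argument for symmetric spaces~\cite{Fu63}.
Our contribution is the way these are combined.
In particular, the maximum principle makes Furstenberg's argument work for every admissible $\mu$, with no $K$-invariance assumed.

According to~\cite{WY26}, Monod's recent preprint~\cite{Mo26} has overlapping results on the Furstenberg boundary.
We have not had access to its full text and claim no priority over it.

\section{Preliminaries}

Let $m_G$ be a left Haar measure on $G$, and let $m_K$ be the Haar probability measure of $K$.
Functions are real-valued.
The complex case follows, since $\|F\|_\infty = \sup_{|z|=1} \|\operatorname{Re}(zF)\|_\infty$.

We view $L^1(G)$ as the space of absolutely continuous finite signed measures, with the total variation norm.
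For $\psi \in L^1(G)$, the translates $\delta_g * \psi$ and $\psi * \delta_g$ are norm-continuous in $g$.
For a probability measure $\alpha$ on $G$, put
\[
R_\alpha f(g) = \int_G f(gh) \dif\alpha(h), \qquad R_h = R_{\delta_h}, \qquad R_K = R_{m_K}.
\]
Then $R_\alpha R_\beta = R_{\alpha * \beta}$ and $\langle \psi, R_\alpha f \rangle = \langle \psi * \alpha, f \rangle$.
In particular $R_\alpha$ is weak$^*$-continuous on $L^\infty(G)$.

\subsection*{Poisson boundary}

As in~\cite{WY26}, a probability measure $\mu$ is \emph{admissible} if $\mu^{*m} \in L^1(G)$ for some $m \geq 1$ and $G = \bigcup_{n \geq 0} (\supp\mu)^n$.
A bounded Borel function $f$ is \emph{harmonic} if $R_\mu f = f$.
In that case $f(gh) = \langle \delta_h * \mu^{*m}, f(g\,\cdot\,) \rangle$, and so
\begin{equation}\label{eq:equicont}
|f(gh) - f(gv)| \leq \|f\|_\infty \, \|\delta_h * \mu^{*m} - \delta_v * \mu^{*m}\|, \qquad g,h,v \in G.
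\end{equation}
Thus harmonic functions are continuous.
A class $f \in L^\infty(G)$ fixed by $R_\mu$ has the harmonic representative $R_{\mu^{*m}} f$, and we identify the two.

Let $\nu$ be a probability measure on a $G$-space $X$.
The \emph{Poisson transform} of a bounded Borel function $F$ on $X$ is
\[
P_\nu F(g) = \int_X F(gx) \dif\nu(x).
\]
It is harmonic when $\nu$ is \emph{stationary}, meaning that $\mu * \nu = \nu$.
A standard Borel $G$-space with a quasi-invariant stationary probability measure $\nu$ is the \emph{Poisson boundary} of $(G,\mu)$ if $P_\nu$ maps $L^\infty(X,\nu)$ isometrically onto the harmonic functions.
This property determines it up to isomorphism.

\subsection*{Homogeneous spaces}

Let $S \leq G$ be closed.
For a bounded Borel function $F$ on $G/S$, write $\tilde F(g) = F(gS)$.
We use three standard facts.
\begin{itemize}
\item[(H1)] If $\nu$ is a quasi-invariant probability measure on $G/S$, then a Borel set $A$ is $\nu$-null exactly when its preimage in $G$ is Haar-null.
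\item[(H2)] Every $\varphi \in L^\infty(G)$ that is fixed by all $R_s$, $s \in S$, has the form $\tilde F$.
\item[(H3)] If $G = KS$, then $\int_K F(kx) \dif m_K(k)$ does not depend on $x \in G/S$.
\end{itemize}
For (H1), apply Fubini's theorem to $\{(g,x) \mid gx \in A\}$; its sections over the points $x$ are right translates of the preimage of $A$.
For (H2), smoothing on the left writes $\varphi$ as an almost everywhere limit of continuous right-$S$-invariant functions.
For (H3), write $x = k'S$ with $k' \in K$.

\subsection*{Furstenberg boundary}

Compact spaces are Hausdorff, actions on them are jointly continuous, and $\Prob(X)$ is the space of Radon probability measures with the weak$^*$ topology.
A \emph{$G$-map} is a continuous equivariant map.
A compact $G$-space $X$ is a \emph{boundary} if it is minimal and strongly proximal, or equivalently if
\begin{equation}\label{eq:boundary}
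\delta_x \in \overline{G\eta} \qquad \text{for all } x \in X \text{ and } \eta \in \Prob(X).
\end{equation}
There is a boundary $\partial_F G$, the \emph{Furstenberg boundary}, that admits a $G$-map onto every boundary~\cite[Proposition 4.6]{Fu73}.

An \emph{affine flow} of a group is a nonempty compact convex set in a locally convex space, with an action of the group by affine maps.
The group is \emph{amenable} if each of its affine flows has a fixed point.
Our main example of an affine $G$-flow is
\[
Q_f = \overline{\operatorname{conv}}^{\,w^*} \{R_h f \mid h \in G\} \subseteq L^\infty(G), \qquad f \in L^\infty(G),
\]
on which $h \in G$ acts by $R_h$.
The next lemma is classical~\cite{Fu73,Gl76}, and we recall its proof for completeness.

\begin{lemma}\label{lem:furstenberg}
Let $X = \partial_F G$.
\begin{enumerate}
\item For every affine $G$-flow $Q$ there is a $G$-map $X \to Q$.
\item The only $G$-map $b \colon X \to \Prob(X)$ is $x \mapsto \delta_x$.
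\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Zorn's lemma we may assume that $Q$ has no proper affine subflow.
Fix an extreme point $z$, and let $\eta \in \Prob(Q)$ have barycenter $q$.
Since $\overline{\operatorname{conv}}(Gq) = Q$, Milman's converse to the Krein--Milman theorem gives a net with $g_i q \to z$.
Any cluster point of $g_i \eta$ has the extreme point $z$ as barycenter, so it is $\delta_z$.
Hence $\overline{Gz}$ is a boundary, and $X$ maps onto it.

(2) Fix $x$, and choose a net with $g_i(\delta_x + b(x))/2 \to \delta_x$.
As $\delta_x$ is extreme, we get $g_i x \to x$ and $b(g_i x) = g_i b(x) \to \delta_x$.
Thus $b(x) = \delta_x$.
\end{proof}

\section{Liouville measures from a maximum principle}

This section contains the proof of Theorem~\ref{thmA}.
It rests on the fact that averaging on the right never lowers the norm of a harmonic function.

\begin{lemma}\label{lem:max}
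Let $\mu$ be admissible and let $f$ be harmonic.
Then $\|R_\alpha f\|_\infty = \|f\|_\infty$ for every probability measure $\alpha$ on $G$.
\end{lemma}

\begin{proof}
Changing the sign of $f$ if necessary, choose $g_n$ with $f(g_n) \to \|f\|_\infty$.
The function $u = \|f\|_\infty - f$ is nonnegative and harmonic.
Fix $h \in G$ and $\varepsilon > 0$.
By~\eqref{eq:equicont}, $h$ has an open neighborhood $V$ such that $u(gv) \geq u(gh) - \varepsilon$ for all $g \in G$ and $v \in V$.
By admissibility $\mu^{*j}(V) > 0$ for some $j$, and
\[
u(g_n) = \int_G u(g_n v) \dif\mu^{*j}(v) \geq \mu^{*j}(V) \bigl(u(g_n h) - \varepsilon\bigr).
\]
Since $u(g_n) \to 0$ and $\varepsilon$ is arbitrary, $u(g_n h) \to 0$ for every $h$.
By dominated convergence, the continuous function $R_\alpha f$ tends to $\|f\|_\infty$ along $(g_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
All bi-$K$-invariant finite measures commute.
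Indeed, in the topology of duality with $C_b(G)$, convolution is separately continuous and $C_c(K \backslash G / K)$ is dense among these measures.

Let $f$ be harmonic and left-$K$-invariant.
It is also right-$K$-invariant, because $R_k R_\mu = R_\mu$ for $k \in K$.
Fix $a \in G$ and put $\alpha = m_K * \delta_a * m_K$.
Since $\alpha$ commutes with $\mu$, the function $u = R_\alpha f - f$ is harmonic.
Lemma~\ref{lem:max}, applied to $u$ and $\frac1n \sum_{j=0}^{n-1} \alpha^{*j}$, gives
\[
\|u\|_\infty = \tfrac1n \|R_\alpha^n f - f\|_\infty \leq \tfrac2n \|f\|_\infty, \qquad n \geq 1.
\]
Hence $u = 0$, and $f(e) = R_\alpha f(e) = f(a)$.
\end{proof}

\section{Liouville measures from Baire category}

We turn to part (1) of Theorem~\ref{thmB}, so let $G = KS$ with $S$ closed and amenable.
Let $\cA \subseteq L^1(G)$ be the complete metric space of absolutely continuous probability measures, and put
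\[
J = \{\psi \in L^1(G) \mid m_K * \psi = \psi, \ \psi(G) = 0\}.
\]
This is a separable Banach space, stable under right convolution by probability measures.
Amenability is used only in the following lemma.

\begin{lemma}\label{lem:small}
For each $\psi \in J$ there is $\alpha \in \cA$ with $\|\psi * \alpha\| < 1$.
\end{lemma}

\begin{proof}
It suffices to show that $0$ lies in the norm-closed convex hull of $\{\psi * \delta_h \mid h \in G\}$.
That gives a finitely supported $\alpha$, which we then convolve on the right with any element of $\cA$.

If $0$ is not in this hull, the Hahn--Banach theorem gives $f \in L^\infty(G)$ with $\langle \psi, R_h f \rangle \geq 1$ for all $h$.
Then $\langle \psi, \cdot\, \rangle \geq 1$ on $Q_f$.
By amenability and (H2), $Q_f$ contains some $\tilde F$.
This is impossible, since (H3) and $\psi(G) = 0$ give
\[
\langle \psi, \tilde F \rangle = \langle m_K * \psi, \tilde F \rangle = \int_G \int_K F(kgS) \dif m_K(k) \dif\psi(g) = 0. \qedhere
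\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}, part (1)]
For $\phi \in J$, consider the open set
\[
U_\phi = \{\mu \in \cA \mid \|\phi - \psi + \psi * \mu\| < 1 \text{ for some } \psi \in J\}.
\]
We claim that it is dense.
Given $\beta \in \cA$ and $0 < t < 1$, let $\psi = \sum_{n \geq 0} (1-t)^n \, \phi * \beta^{*n} \in J$, so that $\psi = \phi + (1-t)\, \psi * \beta$.
Take $\alpha$ from Lemma~\ref{lem:small} and put $\mu = (1-t)\beta + t\alpha$.
Then
\begin{equation}\label{eq:resolvent}
\phi - \psi + \psi * \mu = t \, \psi * \alpha.
\end{equation}
So $\mu \in U_\phi$ and $\|\mu - \beta\| \leq 2t$, which proves the claim.

The sets $\{\mu \in \cA \mid \mu(V) > 0\}$, for $V$ in a countable base of nonempty open subsets of $G$, are also open and dense.
By Baire's theorem, a generic $\mu \in \cA$ has full support and lies in $U_\phi$ for all $\phi$ in a countable dense subset of $J$.
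Such a $\mu$ is admissible.

Let $f$ be harmonic for this $\mu$ and left-$K$-invariant.
It annihilates every $\psi - \psi * \mu$, so $|\langle \phi, f \rangle| \leq \|f\|_\infty$ for a dense set of $\phi \in J$, and hence for all $\phi \in J$.
Since $J$ is a vector space, $f$ annihilates $J$.
Therefore $\langle \phi, f \rangle = \langle m_K * \phi, f \rangle = 0$ for every $\phi \in L^1(G)$ with $\phi(G) = 0$, and $f$ is constant.
\end{proof}

\section{Poisson boundary from the Furstenberg boundary}

For the converse, we check directly that $\partial_F G$ has all the required properties.

\begin{proof}[Proof of Theorem~\ref{thmB}, part (2)]
Let $X = \partial_F G$.
The continuous affine map $\eta \mapsto \mu * \eta$ has a fixed point $\nu \in \Prob(X)$, by the Markov--Kakutani theorem.
Since $P_\nu F(g) = (g\nu)(F)$, condition~\eqref{eq:boundary} shows that $P_\nu$ is injective on $C(X)$.

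\smallskip\noindent\emph{The decomposition.}
If $F \in C(X)$ is $K$-invariant, then $P_\nu F$ is harmonic and left-$K$-invariant.
So $P_\nu F$ is constant, and therefore $F$ is constant.
By Urysohn's lemma and averaging, the $K$-invariant continuous functions separate the $K$-orbits.
Hence $K$ is transitive on $X$.
If $S$ is the stabilizer of a point, then $S$ is closed and $G = KS$.
The orbit map identifies the compact metrizable space $G/S$ with $X$.

\smallskip\noindent\emph{Amenability.}
Let $Z$ be an affine $S$-flow, and let $Y$ be the quotient of $G \times Z$ by the relation $(gs,z) \sim (g,sz)$, $s \in S$.
The relation is closed and the quotient map is open, so $Y$ is a Hausdorff $G$-space.
It is compact, being the image of $K \times Z$.
The fiber of the projection $p \colon Y \to G/S$ over $eS$ is the $S$-space $Z$.
By Lemma~\ref{lem:furstenberg} there is a $G$-map $b \colon X \to \Prob(Y)$, and it satisfies $p_* b(x) = \delta_x$.
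So $b(eS)$ is an $S$-invariant probability measure on $Z$, and its barycenter is a fixed point.

\smallskip\noindent\emph{Quasi-invariance.}
If $\nu(A) = 0$, then the nonnegative harmonic function $P_\nu 1_A(g) = \nu(g^{-1}A)$ vanishes at $e$.
Being continuous, it vanishes on the support of each $\mu^{*n}$, and so on all of $G$.

\smallskip\noindent\emph{Surjectivity.}
Let $f$ be harmonic.
For each $g$, the function $h \mapsto \int_K f(gkh) \dif m_K(k)$ is harmonic and left-$K$-invariant, hence constant.
This says that $R_K R_h f = R_K f$ for all $h$, so $R_K$ takes the single value $R_K f$ on $Q_f$.
By Lemma~\ref{lem:furstenberg}(1), $Q_f$ contains an $S$-fixed point, which is some $\tilde F$ by (H2).
Applying (H3) to $F(g\,\cdot\,)$, we get
\[
R_K P_\nu F(g) = \int_X \int_K F(gkx) \dif m_K(k) \dif\nu(x) = R_K \tilde F(g) = R_K f(g)
\]
for almost every $g$.
So $R_K$ annihilates the harmonic function $P_\nu F - f$, and Lemma~\ref{lem:max} gives $P_\nu F = f$.
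By (H1) we also have $\|F\|_\infty = \|\tilde F\|_\infty \leq \|f\|_\infty$.

\smallskip\noindent\emph{Isometry.}
Since $P_\nu$ is contractive, the last inequality leaves only the injectivity of $P_\nu$ on $L^\infty(X,\nu)$ to prove.
Suppose that $P_\nu F = 0$.
For $\rho \in L^1(G)$, put $F_\rho(x) = \int_G F(hx) \dif\rho(h)$.
Then
\[
F_\rho(gS) = \langle \rho * \delta_g, \tilde F \rangle, \qquad P_\nu F_\rho(g) = \langle \rho * \delta_g, P_\nu F \rangle = 0.
\]
The first formula shows that $F_\rho \in C(X)$, so the second gives $F_\rho = 0$.
Thus $\langle \rho, \tilde F \rangle = 0$ for all $\rho$, and $F = 0$ almost everywhere by (H1).
\end{proof}

\section{Furstenberg boundary from an isometric Poisson transform}

It remains to prove Theorem~\ref{thmC}.
We keep the outline of~\cite{WY26}, with absolute continuity in place of the Borel--Cantelli argument.
The property of $\nu$ that we use is Jaworski's strong approximate transitivity~\cite{Ja95}.

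\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\eta \in \Prob(G/S)$, and let $U \subseteq G/S$ be a nonempty open set with complement $A$.
Fix an absolutely continuous probability measure $\rho$ on $G$.
By (H1) we have $\nu(U) > 0$ and $\rho * \eta \ll \nu$.
Since $\|P_\nu 1_U\|_\infty = 1$, there are $g_n$ with $\nu(g_n^{-1}A) \to 0$.
By absolute continuity,
\[
\int_G (g_n h \eta)(A) \dif\rho(h) = (\rho * \eta)(g_n^{-1}A) \to 0.
\]
Hence $\sup_g (g\eta)(U) = 1$.
Letting $U$ shrink to a point gives~\eqref{eq:boundary}.
So $G/S$ is a boundary, and there is a surjective $G$-map $\pi \colon \partial_F G \to G/S$.

The amenable group $S$ fixes some $\theta \in \Prob(\partial_F G)$, which defines a $G$-map $b(gS) = g\theta$.
By Lemma~\ref{lem:furstenberg}(2), $b(\pi(x)) = \delta_x$ for all $x$.
So $\pi$ is injective, and hence a homeomorphism.
\end{proof}

\section{Example}

We illustrate how to find $S$ on an example from~\cite{WY26}.
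Let $G = \SL_n(\mathbb{Q}_p)$ and $K = \SL_n(\mathbb{Z}_p)$, and let $B$ be the solvable group of upper triangular matrices in $G$.
It is classical that $(G,K)$ is a Gelfand pair and that $G = KB$.
It is also classical that any subgroup strictly containing $B$ is block triangular, so that it contains a closed copy of the nonamenable group $\SL_2(\mathbb{Q}_p)$.

A $B$-invariant probability measure on $\partial_F G$ has a compact $G$-orbit, so it is a point mass by~\eqref{eq:boundary}.
The stabilizer of that point contains $B$ and is amenable by the proof of Theorem~\ref{thmB}, so it equals $B$.
Thus $G/B$ is the Furstenberg boundary of $G$.
With its stationary measure, it is also the Poisson boundary for every admissible bi-$K$-invariant $\mu$.

\end{document}
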